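# NORMAL APPROXIMATION AND TAILS OF ENERGY DISTRIBUTION OF SPIN SYSTEM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energies of the configurations of $N$ binary spins that lie at Hamming distance $n$ from a given configuration. For an arbitrary connection matrix and magnetic field, we prove that one spectral parameter $\delta$ controls the accuracy of the normal approximation, uniformly in $n$. At $x$ standard deviations from the mean, the logarithm of the ratio of the true tail to the normal one is $O(\delta(1+x)^3)$ for all $x$ up to order $1/\delta$. The orders of the error and of the range are optimal. We also find the leading correction to the tails and bound the error of the Gaussian formula for the partition function. The results are applied to the Ising, Edwards–Anderson and Sherrington–Kirkpatrick models.

## 1. Introduction

Consider spins $s_i=\pm1$, $i=1,\dots,N$, with the energy

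$$E(\mathbf S)=-\sum_{i,j}T_{ij}s_is_j-\sum_iH_is_i,\tag{1}$$

where $T$ is symmetric and $T_{ii}=0$. Fix a configuration $\mathbf S_0$. Its $n$-vicinity $\Omega_n$ consists of the $C_N^n$ configurations obtained from it by reversing $n$ spins.

Kryzhanovsky and Litinskii [1] calculated the mean $\bar E_n$, the variance $\sigma_n^2$ and the third moment of the energy in $\Omega_n$. From simulations and a qualitative argument they concluded that the central part of the distribution is normal, and they based a calculation of the partition function on this. They left the tails and the role of the asymmetry open. In [2] they identified the tails as the source of error of their method.

Normality does require a condition. Let $T_{ij}=\epsilon_i\epsilon_j$ for $i\ne j$, with $\epsilon_i=\pm1$ and $\sum\epsilon_is_i^{(0)}=0$. Then $E=N-(\sum\epsilon_is_i)^2$, and at fixed $n/N\in(0,1)$ the limit law is a reflected $\chi^2$ law. Below we give a sufficient condition and, under it, describe both the centre and the tails. The idea is to pass to the Gibbs measure on $\Omega_n$ whose mean energy lies near the required point of the tail, and to study this measure by exchanging pairs of spins.

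The energy in $\Omega_n$ is a special double-indexed permutation statistic. Absolute errors of the normal approximation for such statistics were obtained in [3,4], and upper bounds on their tails in [5]. Two results on relative errors are closest to ours.

- Liu, Shao and Xu [6] treat general double-indexed statistics. They assume a bound $\delta'$ on the absolute row sums of the normalized coefficients, and their error contains $N\delta'^3$. This gives no convergence for the Sherrington–Kirkpatrick model. For the Ising model near its ground state it requires $n\gg N^{5/6}$. We cover the former model, and reach the true threshold $n\gg N^{1/2}$ in the latter.
- Fang and Koike [7] use the operator norm $\delta$, for quadratic forms in *independent* bounded variables. Their error is $O((1+x)(|\ln\delta|+x^2)\delta)$ for $x\le\delta^{-1/3}$. For binary spins we remove the logarithm, extend the range to $x\le c/\delta$, allow a field and a fixed magnetization, and find the next term.

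Third-moment corrections are known under cumulant bounds [8], for sums of local statistics [9], and for some other dependent sums, including linear permutation statistics [10]. We know of none for the present problem under a spectral condition. Our proof uses Stein's exchangeable pairs as developed by Chatterjee, Shao and Zhang [11–13], and a moment inequality from [14].

Section 2 states the results. Section 3 contains estimates for the local fields, and Section 4 derives the tails from them. Particular models are treated in Section 5, and Section 6 is a discussion. The longer calculations are in the Appendix.

## 2. Moments of distribution and main estimates

Throughout, $C$ and $c$ are positive absolute constants that may change from line to line. We write $|z|$ for the Euclidean norm, $\|B\|$ for the operator norm and $\operatorname{Sp}$ for the trace. The symbols $\mathbb P$ and $\mathbb E$ refer to the uniform measure on $\Omega_n$, where $2\le n\le N-2$.

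Put $s_i=s_i^{(0)}(1-2\xi_i)$, so that $\xi_i\in\{0,1\}$ and $\sum\xi_i=n$. Let $\lambda_i=s_i^{(0)}\sum_jT_{ij}s_j^{(0)}$ be the quasienergies of [1], and let $\eta_i=H_is_i^{(0)}$. For these vectors a bar denotes the mean over $i$, and a tilde the deviation from it. Define $B_{ii}=0$ and

$$a_i=4\frac{N-2n}{N-2}\tilde\lambda_i+2\tilde\eta_i,\qquad B_{ij}=-4\Big[T_{ij}s_i^{(0)}s_j^{(0)}-\frac{\tilde\lambda_i+\tilde\lambda_j}{N-2}-\frac{\bar\lambda}{N-1}\Big].$$

The vector $a$ and each row of $B$ sum to zero. Substitution in (1) gives

$$E-\bar E_n=a\cdot\xi+\xi\cdot B\xi.$$

A product of $k$ distinct $\xi_i$ has mean $p_k=C_n^k/C_N^k$. Hence the two terms are uncorrelated, with variances $(p_1-p_2)|a|^2$ and $2(p_2-2p_3+p_4)\operatorname{Sp}B^2$. The variance calculated in [1] thus takes the form

$$\sigma_n^2=\frac{n(N-n)}{N(N-1)}\Big[|a|^2+\frac{2(n-1)(N-n-1)}{(N-2)(N-3)}\operatorname{Sp}B^2\Big].$$

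With $p=\min(n,N-n)/N$, it follows that

$$\tfrac12p|a|^2+\tfrac14p^2\operatorname{Sp}B^2\le\sigma_n^2\le p|a|^2+2p^2\operatorname{Sp}B^2.\tag{2}$$

Since $|\lambda|^2\le N\|T\|^2$, we also have

$$\|B\|\le32\|T\|,\qquad \frac{\operatorname{Sp}B^2}{16}=\operatorname{Sp}T^2-\frac{2|\tilde\lambda|^2}{N-2}-\frac{N\bar\lambda^2}{N-1}\ge\operatorname{Sp}T^2-4\|T\|^2.\tag{3}$$

Assume $\sigma_n>0$. Let $\Lambda$ be any positive number such that

$$\|B\|\le\Lambda,\qquad p\sum_ia_i^2e^{a_i^2/\Lambda^2}\le6\sigma_n^2.\tag{4}$$

By (2), the choice $\Lambda=\max(\|B\|,\max_i|a_i|)$ is always allowed. Put

$$\delta=\Lambda/\sigma_n,\qquad W=(E-\bar E_n)/\sigma_n,\qquad\gamma=\mathbb EW^3.$$

Let $\Phi$ be the standard normal distribution function, and $\bar\Phi=1-\Phi$.

**Theorem 1.** *For all $T$, $\mathbf H$, $\mathbf S_0$ and $n$, we have $\sup_z|\mathbb P(W\le z)-\Phi(z)|\le C\delta$. Further, let $x\ge0$, $X=1+x$ and $\delta X\le c$, and put $L=\ln\frac1{\delta X}$. Then*

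$$\Big|\ln\frac{\mathbb P(\pm W>x)}{\bar\Phi(x)}\Big|\le C\delta X^3,\tag{5}$$

$$\Big|\ln\frac{\mathbb P(\pm W>x)}{\bar\Phi(x)}\mp\frac{\gamma x^3}6\Big|\le C\big(\delta\sqrt L\,X^2+\delta^2LX^4\big).\tag{6}$$

Replacing the distribution by the normal one changes $Z_n=\sum_{\Omega_n}e^{-\beta E}$ into $Z_n^G=C_N^n\exp(-\beta\bar E_n+\beta^2\sigma_n^2/2)$.

**Theorem 2.** *If $0\le\beta\Lambda\le c$, then*

$$|\ln(Z_n/Z_n^G)|\le C\beta\Lambda(1+\beta^2\sigma_n^2).\tag{7}$$

*If also $\delta\le c$, then, with $X=1+\beta\sigma_n$ and $L$ as above,*

$$|\ln(Z_n/Z_n^G)+\gamma\beta^3\sigma_n^3/6|\le C\delta^2LX^4.\tag{8}$$

Theorem 1 also holds for the energy distribution over all $2^N$ states, with $\Lambda=32\max(\|T\|,\max|H_i|)$. To see this, add spins with no connections and no field up to an even total $N'$, take $n=N'/2$, and let $N'\to\infty$. The original spins become independent and uniform, while $\Lambda$ remains admissible by (3).

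## 3. Distribution of local fields in the vicinity

### 3.1. Exchange of two spins

The substitution $\xi\to1-\xi$ only changes the sign of $a$, so we assume $p=n/N\le1/2$. Changing the signs of $a$ and $B$ interchanges the two tails. We divide $a$ and $B$ by $\sigma_n$ and write $W=W_1+W_2$, where $W_1=a\cdot\xi$ and $W_2=\xi\cdot B\xi$. Then

$$\|B\|\le\delta,\qquad p^2\operatorname{Sp}B^2\le4,\qquad p\sum a_i^2e^{a_i^2/\delta^2}\le6,\qquad 1/n\le5\delta^2.\tag{9}$$

Only the last inequality needs proof. By (2), either $p^2\operatorname{Sp}B^2\ge1/4$ or $p|a|^2\ge1/2$. In the first case we use $\operatorname{Sp}B^2\le N\delta^2$. In the second, Jensen's inequality gives $|a|^2/N\le\delta^2\ln12$.

For $\xi_k=1$ and $\xi_l=0$, let $\xi'$ be obtained by exchanging these two coordinates. Define

$$\nabla f=f(\xi')-f(\xi),\qquad\langle A\rangle=\frac1N\sum_{k,l}\xi_k(1-\xi_l)A_{kl},\qquad V(f)=\langle(\nabla f)^2\rangle.$$

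If $A$ is antisymmetric in $(\xi,\xi')$, then $\mathbb E\langle A\rangle=0$.

Write $\|f\|_r=(\mathbb E|f|^r)^{1/r}$. The moment inequality for random transpositions [14, Section 4], applied to functions of $\xi$, states that for $r\ge2$

$$\|(f-\mathbb Ef)_+\|_r\le C\sqrt r\,\big\|\langle(\nabla f)_-^2\rangle^{1/2}\big\|_r,\qquad\|f-\mathbb Ef\|_r\le C\sqrt r\,\|V(f)^{1/2}\|_r.\tag{10}$$

We introduce the local fields $b=B\xi$ and the quantities

$$y_i=\sqrt{a_i^2+b_i^2},\qquad\omega_i=\xi_i+p,\qquad|z|_\omega^2=\sum\omega_iz_i^2,$$

$$Q_s=\sum_i\omega_iy_i^2\,\mathbf 1(y_i>s),\qquad Q=Q_0,\qquad j=B^{(2)}\omega,\qquad J=\omega\cdot j.$$

Here $B^{(2)}$ has entries $B_{ik}^2$. Its row sums, and hence its norm, are at most $\delta^2$. Products of vectors written without a dot are componentwise. For any vector $z$ and matrix $A$,

$$\langle z_k^2+z_l^2\rangle\le|z|_\omega^2,\qquad\langle A_{kl}^2\rangle\le\|A\|^2,\qquad\langle B_{kl}^2\rangle\le J,\qquad|j|_\omega^2\le\tfrac32\delta^2J.\tag{11}$$

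**Lemma 1.** *Let $G=\sum w_i\psi_i(b_i)$, where $w_i=\alpha\xi_i+\alpha'p$ and $|\alpha|,|\alpha'|\le1$. Suppose that $\psi_i'$ has Lipschitz constant $M_i$ on $[b_i-2\delta,b_i+2\delta]$. Then*

$$V(G)\le C\Big(|\psi|_\omega^2+\delta^2|\psi'|_\omega^2+\min\{\delta^2J\max M_i^2,\ \delta^4|M|_\omega^2\}\Big).$$

*Proof.* With $d_i=B_{il}-B_{ik}$,

$$\nabla G=\sum_iw_i[\psi_i(b_i+d_i)-\psi_i(b_i)]+\alpha[\psi_l(b_l-B_{kl})-\psi_k(b_k+B_{kl})].\tag{12}$$

Put $g=\alpha\psi+B(w\psi')$ and $z=B^{(2)}(\omega M)$. Taylor's formula gives

$$|\nabla G-g_l+g_k|\le C\big[z_k+z_l+\delta(|\psi_k'|+|\psi_l'|)+(M_k+M_l)B_{kl}^2\big].$$

Now apply (11), using either $z_k\le j_k\max M_i$ or $\|B^{(2)}\|\le\delta^2$. ∎

**Lemma 2.** *For all $r\ge2$ and $s\ge0$,*

$$\|J\|_r\le C(1+\delta^2r),\qquad\|Q_s\|_r\le C(e^{-cs^2/\delta^2}+\delta^2r),\qquad\mathbb EQ_s\le Ce^{-cs^2/\delta^2}.$$

The proof is in Appendix A.

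Suppose that $\mathbb Ef=0$ and $V(f)\le C(Q+J)$. Then (10), Lemma 2 and the power series of the exponential give

$$\|f\|_r\le C(\sqrt r+\delta r),\qquad0\le\ln\mathbb Ee^{tf}\le C(1+\delta^2)t^2\quad\text{for }|t|\delta\le c.\tag{13}$$

This applies to $W_1$, $W_2$ and $W$, because $\nabla W_1=a_l-a_k$ and $\nabla W_2=2(b_l-b_k-B_{kl})$.

### 3.2. Fluctuations of the exchange variance

From now on $2\le r\le\delta^{-2}$. We write $f=O_r(\varepsilon)$ if $\|f\|_{\nu r}\le C_\nu\varepsilon$ for every integer $\nu\ge1$. By Hölder's inequality such estimates can be multiplied. By (10), $V(f)=O_r(\varepsilon^2)$ implies $f-\mathbb Ef=O_r(\varepsilon\sqrt r)$. We already know that $Q,J=O_r(1)$ and $W_1,W_2=O_r(\sqrt r)$.

Let $\theta=N/(N-1)$, $u=a+2b$ and $v=a+\theta b$. Define

$$\Delta=\nabla W=u_l-u_k-2B_{kl},\qquad D=\nabla(W_1+\tfrac\theta2W_2)=v_l-v_k-\theta B_{kl}.$$

The zero sums give $\langle\nabla W_1\rangle=-W_1$ and $\langle\nabla W_2\rangle=-2W_2/\theta$. Hence $\langle D\rangle=-W$.

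The quantity $D_*=3[y_k(\xi)+y_l(\xi')]$ is symmetric in $(\xi,\xi')$. It bounds both $|D|$ and $|\Delta|$, and it equals $3(y_k+y_l)+O(|B_{kl}|)$. Put

$$\Gamma=\tfrac12\langle D\Delta\rangle,\qquad\Psi=\langle D_*\Delta\rangle,\qquad\Xi=\langle D_*^2\min(1,\sqrt rD_*)\rangle.$$

The antisymmetry of $D(2f+\nabla f)$ gives $\mathbb EWf=\frac12\mathbb E\langle D\nabla f\rangle$. Since $D\Delta^2$ and $D_*\Delta$ are antisymmetric too,

$$\mathbb E\Gamma=1,\qquad\mathbb EW\Gamma=\gamma/2,\qquad\mathbb E\Psi=0.\tag{14}$$

Finally, let $w_i^\pm=p(1-\xi_i)\pm(1-p)\xi_i$ and $G=\frac12\sum w_i^+u_iv_i$.

**Lemma 3.** *We have $\Gamma=G+O_r(\delta^2r)$. Each of $\Gamma-1$, $\Psi$ and $\Xi$ is $O_r(\delta\sqrt r)$. In particular, $|\gamma|\le C\delta$.*

*Proof.* Since $\sum v_i=0$, for any vector $z$

$$\langle(v_l-v_k)(z_l\mp z_k)\rangle=\sum_iw_i^\pm v_iz_i-\frac{\xi\cdot v}N\sum_i(1-\xi_i\mp\xi_i)z_i.\tag{15}$$

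The same holds with $u$ in place of $v$. By (9), the last term is at most $C\delta|\xi\cdot v|\,|z|_\omega$ in modulus. For $z=u$ and the upper sign, it equals $2(\xi\cdot u)(\xi\cdot v)/N=O_r(\delta^2r)$. Moreover, $\langle B_{kl}(v_l-v_k)\rangle=v\cdot b/N=O(Q/n)$, and likewise for $u$. Together with (11), this gives

$$\Gamma=G+O_r(\delta^2r),\qquad\Psi=3\sum w_i^-u_iy_i+O_r(\delta\sqrt r).$$

Both main terms have the form $\sum w_i\phi(a_i,b_i)$, where $\phi$ is homogeneous of degree two and smooth away from the origin. Fix a smooth function $\chi$ with values in $[0,1]$, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Replace $\phi$ by $\psi_i=\phi\,\chi(y_i/\tau)$. This changes the sum by at most $CQ_\tau$. For the derivatives in $b_i$ we have

$$|\psi_i|\le C\min(y_i,\tau)^2,\qquad|\psi_i'|\le C\min(y_i,\tau),\qquad M_i\le C.\tag{16}$$

By Lemmas 1 and 2, the truncated sum satisfies

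$$V\le C\Big(\int_0^\tau sQ_s\,ds+\delta^2(Q+J)\Big)=O_r\big(\delta^2(1+\tau^2r)\big).$$

Take $\tau=r^{-1/2}$. Then $Q_\tau=O_r(\delta^2r)$, so each of the two sums differs from its mean by $O_r(\delta\sqrt r)$. With (14), this proves the claims for $\Gamma$, $\Psi$ and $\gamma$. Lastly,

$$\Xi\le C\delta^2+C\sqrt r\int_0^{1/\sqrt r}Q_s\,ds=O_r(\delta\sqrt r).\qquad∎$$

## 4. Calculation of tails of distribution

In this section $X\ge1$, and $\delta X$ is smaller than a suitable absolute constant. Unless stated otherwise, $r=16X^2$ and $0\le t\le4X$.

### 4.1. The Gibbs measure on the vicinity

Let $\mathbb E_F$ denote averaging with the weight $e^F/\mathbb Ee^F$. Hölder's inequality gives $\mathbb E|f|e^F\le\|f\|_r(\mathbb Ee^{2F})^{1/r}(\mathbb Ee^F)^{1-2/r}$. Therefore

$$\mathbb E_F|f|\le C\|f\|_r\quad\text{if }\mathbb EF=0\text{ and }\ln\mathbb Ee^{2F}=O(r).\tag{17}$$

Put $\rho=1+\tanh(\nabla F/2)$ and $\Theta_F=\langle D\tanh(\nabla F/2)\rangle$. The product $e^F\rho$ is symmetric in $(\xi,\xi')$, so $\mathbb E_F\langle\rho A\rangle=0$ for antisymmetric $A$. Taking $A=D(2f+\nabla f)$, we obtain

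$$\mathbb E_F[(W-\Theta_F)f]=\tfrac12\mathbb E_F\langle\rho D\nabla f\rangle.\tag{18}$$

In particular, $\mathbb E_FW=\mathbb E_F\Theta_F$. For $F=tW$ we write $\mathbb E_t$, $\mathbb P_t$ and $\Theta_t$. By (13), the estimate (17) applies to this $F$. The function $K(t)=\ln\mathbb Ee^{tW}$ satisfies $K'(t)=\mathbb E_t\Theta_t$.

**Lemma 4.** *For any real $\mu$, the variable $\widetilde W=W-\mu$ satisfies*

$$\sup_z|\mathbb P_t(\widetilde W\le z)-\Phi(z)|\le\mathbb E_t|\Theta_t-\mu|+C\delta X,\qquad\mathbb E_t|\widetilde W|\le\mathbb E_t|\Theta_t-\mu|+C.$$

*Proof.* We apply the monotonicity argument of [12,13] to the Gibbs measure. Let $f$ be the bounded solution of $f'(s)-sf(s)=\mathbf 1(s\le z)-\Phi(z)$. It is known that $|f|,|f'|,|sf|\le1$ and that $sf(s)$ is nondecreasing [15, Lemma 2.3]. Up to a constant, $f'$ is thus a difference of two nondecreasing functions bounded by 1 in modulus. For each such function $h$,

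$$\Big|\mathbb E_t\Big\langle\rho D\int_0^\Delta[h(\widetilde W+s)-h(\widetilde W)]\,ds\Big\rangle\Big|\le\mathbb E_t\langle\rho D_*\Delta\nabla h\rangle=-2\,\mathbb E_t\big[h(\widetilde W)\langle\rho D_*\Delta\rangle\big].$$

The equality follows from antisymmetry. Hence (18) gives

$$|\mathbb P_t(\widetilde W\le z)-\Phi(z)|\le\mathbb E_t\Big[|\Theta_t-\mu|+\big|1-\tfrac12\langle\rho D\Delta\rangle\big|+2|\langle\rho D_*\Delta\rangle|\Big].$$

Replacing $\rho$ by 1 costs at most $C\Xi$ inside the expectation. Lemma 3 and (17) then give the first claim. For the second, use (18) with $f=\tanh\widetilde W$, together with $|s|\le1+s\tanh s$ and $\langle D_*^2\rangle=O_r(1)$. ∎

Since $|\tanh z-z|\le\min(|z|,|z|^3)$, we have $|\Theta_t-t\Gamma|\le t\Xi$. Consequently,

$$\mathbb E_t|\Theta_t-t|\le C\delta X^2.\tag{19}$$

### 4.2. Account of the third moment

To refine (19) we must locate $\Gamma$ under the Gibbs measure. For this we add a truncated version of $\Gamma$ to the exponent.

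Let $\tau=C_1\delta\sqrt L$, with a sufficiently large absolute constant $C_1$. In this subsection $r$ is any number with $16X^2\le r\le\tau^{-2}$. Then $\tau\ge4\delta$, the product $\delta\sqrt r$ is small, and $Q_{\tau/2}=O_r(\delta^2r)$ by Lemma 2.

Let $G_\tau$ be the truncation of $G$ from the proof of Lemma 3, with this new $\tau$. Put

$$U=(G_\tau-\mathbb EG_\tau)/\tau,\qquad\kappa=\mathbb EWU.$$

By (16) and Lemma 1, $V(U)\le C(Q+J)$, so (13) holds for $U$. By Lemma 3, $\Gamma=1+\tau U+O_r(\delta^2r)$.

**Lemma 5.** *We have $\tau\kappa=\gamma/2+O(\delta^2X)$ and $\frac12\langle D\nabla U\rangle=\kappa+O_r(\tau\sqrt r)$.*

The proof is in Appendix B.

Take $F=tW+sU$ with $0\le t\le\sqrt r$ and $|s|\le2\tau r$. We claim that

$$\Theta_F=t+\tau tU+\kappa s+O_r(\tau^2r^{3/2}).\tag{20}$$

Replacing $\tanh$ by its argument gives $t\Gamma+\frac s2\langle D\nabla U\rangle$, which has this form by Lemma 5. It remains to bound the error of the replacement.

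- Exchanges with $D_*\le9\tau$ contribute at most $C[t^3\tau^2\langle D_*^2\rangle+\tau s^2V(U)]$.
- The other exchanges satisfy $\langle D_*^2\mathbf 1(D_*>9\tau)\rangle\le CQ_\tau$. They contribute at most $C[tQ_\tau+|s|\sqrt{Q_\tau V(U)}]$.

Both contributions are $O_r(\tau^2r^{3/2})$, which proves (20).

Let $K(t,s)=\ln\mathbb Ee^F$. By (13) and the Cauchy–Schwarz inequality, (17) applies to $F$. Averaging (20), we obtain

$$\partial_tK-\tau t\,\partial_sK=t+\kappa s+O(\tau^2r^{3/2}).$$

For $|s|\le\tau r$ we integrate this equation along the characteristic $s(t')=s+\tau(t^2-t'^2)/2$, $0\le t'\le t$. Along it $|s(t')|\le2\tau r$, and the initial value $K(0,s(0))$ is $O(\tau^2r^2)$ by (13). With Lemma 5 this gives

$$K(t,s)=\frac{t^2}2+\frac{\gamma t^3}6+\kappa st+O(\tau^2r^2).\tag{21}$$

Choose first $r=16X^2+1/\tau$ and $s=\tau r\ge1$. Then (21) shows that $\ln\mathbb E_te^{\pm s(U-\kappa t)}\le Cs^2$. By Jensen's inequality, $\mathbb E_t|U-\kappa t|\le C(1+\tau X^2)$. Now use (20) with $r=16X^2$ and $s=0$. For $0\le t\le4X$ we get

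$$\mathbb E_t|\Theta_t-t-\gamma t^2/2|\le C(\tau X+\tau^2X^3).\tag{22}$$

### 4.3. Proofs of the theorems

*Proof of Theorem 1.* The first assertion is trivial for $\delta\ge c$. Otherwise it is Lemma 4 with $t=\mu=0$ and $X=1$.

We prove (5) and (6) together. Let $K_0(t)=t^2/2+\gamma_0t^3/6$. For (5), take $\gamma_0=0$ and let $\varepsilon$ be the right-hand side of (19). For (6), take $\gamma_0=\gamma$ and let $\varepsilon$ be the right-hand side of (22). In both cases $\varepsilon\ge\delta X$, and $\varepsilon/X$ is as small as we wish when $\delta X$ is small. On $[0,4X]$ we have

$$\tfrac12\le K_0''\le2,\qquad\mathbb E_t|\Theta_t-K_0'(t)|\le\varepsilon,\qquad|K(t)-K_0(t)|\le t\varepsilon.$$

We use Lemma 4 with $\mu=K_0'(t)$.

Let $t_0$ solve $K_0'(t_0)=x$. Then $x/2\le t_0\le2x$ and $t_0=x+O(|\gamma_0|x^2)$. Also

$$I:=\min_{0\le t\le4X}[K_0(t)-tx]=K_0(t_0)-t_0x=-\frac{x^2}2+\frac{\gamma_0x^3}6+O(\gamma_0^2x^4).$$

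Cramér's change of measure reads

$$\mathbb P(W>x)=e^{K(t_0)-t_0x}\,\mathbb E_{t_0}\big[e^{-t_0\widetilde W}\mathbf 1(\widetilde W>0)\big].$$

The function in brackets has total variation at most 2. By Lemma 4 its mean is $\mathcal M(t_0)+O(\varepsilon)$, where $\mathcal M(t)=e^{t^2/2}\bar\Phi(t)$. We have $\mathcal M(t)\asymp(1+t)^{-1}$ and $|\mathcal M'(t)|\le C(1+t)^{-2}$. Therefore

$$\mathbb P(W>x)=e^{I+O(X\varepsilon)}\mathcal M(x)\,[1+O(X\varepsilon)].$$

This proves the upper bound in

$$\ln\mathbb P(W>x)=I+\ln\mathcal M(x)+O(X\varepsilon).\tag{23}$$

It also proves the lower bound when $X\varepsilon\le c_2$, for a small constant $c_2$.

Let $X\varepsilon>c_2$. There is a constant $C_2$ such that, for all $t\in[0,4X]$,

$$\mathbb P_t(|\widetilde W|<C_2\varepsilon)\ge c\min(\varepsilon,1)\ge c\,\mathcal M(x).$$

For small $\varepsilon$ this follows from the first part of Lemma 4. Otherwise it follows from the second part and Markov's inequality. Choose $t$ with $K_0'(t)=x+C_2\varepsilon$. This is possible because $x+C_2\varepsilon\le2X\le K_0'(4X)$. Then

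$$\mathbb P(W>x)\ge c\,\mathcal M(x)\,e^{K(t)-t(x+2C_2\varepsilon)}\ge\mathcal M(x)\,e^{I-CX\varepsilon}.$$

Thus (23) always holds. Substituting the two values of $\varepsilon$ gives (5) and (6). ∎

*Proof of Theorem 2.* Apply the preceding estimates to $-W$, with $t=\beta\sigma_n$ and $X=1+t$. Then $\ln(Z_n/Z_n^G)=K(t)-t^2/2$. For small $\delta$, (19) bounds its modulus by $Ct\delta X^2$, which gives (7). For $\delta$ bounded away from zero, (13) gives the bound $C\delta^2t^2\le C\beta\Lambda$. Finally, (8) is (21) with $s=0$ and $r=16X^2$. ∎

## 5. Results for particular models

We return to the unnormalized $a$ and $B$. We take $N$ large and, by symmetry, $n\le N/2$.

### 5.1. The Ising model

Let $T$ be the adjacency matrix of a periodic hypercubic lattice with a fixed number $q$ of neighbours. Let $\mathbf S_0=(1,\dots,1)$, and let the field be uniform. In 5.1.1 and 5.1.2 the constants may depend on $q$.

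5.1.1. Here $a=0$. By (2) and (3), $\sigma_n^2\asymp n^2/N$, and we can take $\delta=32q/\sigma_n$. The energies in $\Omega_n$ equal $\text{const}-8e$, where $e$ is the number of bonds joining two reversed spins. The values of $W$ are therefore spaced by multiples of $8/\sigma_n$. Together with Theorem 1, this gives

$$\sup_z|\mathbb P(W\le z)-\Phi(z)|\asymp\min(1,\sqrt N/n).$$

So the limit is normal if and only if $n/\sqrt N\to\infty$, in agreement with the boundary estimated in [1].

Since $e\ge0$, we also have $E-\bar E_n\le8\,\mathbb Ee\le C\sigma_n^2$. The right tail is thus empty beyond $x=C/\delta$, and the range in Theorem 1 has the optimal order.

5.1.2. Let $m=1-2n/N$. Appendix C shows that $\gamma\sigma_n=-8m^2+O(1/n)$. Suppose that $m$ stays away from zero, $\sigma_n\to\infty$, and $\sqrt{\ln\sigma_n}\ll x\ll\sigma_n$. Then (6) gives

$$\ln\frac{\mathbb P(\pm W>x)}{\bar\Phi(x)}=\mp\frac{4m^2x^3}{3\sigma_n}\,(1+o(1)).\tag{24}$$

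The low-energy tail is thicker than the normal one and the high-energy tail is thinner, as was seen in the simulations of [1]. Equation (24) also shows that the term $\delta X^3$ in (5) cannot be improved.

5.1.3. Now let $T$ be the adjacency matrix of any $q$-regular graph, with the same $\mathbf S_0$ and a uniform field. Let $\lambda_*$ be the norm of $T$ on the subspace orthogonal to $\mathbf S_0$. Then $a=0$, $\|B\|\le4(\lambda_*+1)$ and $\sigma_n^2\le8qN$.

Let $Z=\sum Z_n$ and $Z^G=\sum Z_n^G$, where the four classes $n=0,1,N-1,N$ are kept exact. By (7),

$$\frac1N|\ln Z-\ln Z^G|\le C\beta^3q(\lambda_*+1)+\frac CN\qquad\text{for }\beta\le\frac c{\lambda_*+1}.$$

For expanders with $\lambda_*=O(\sqrt q)$ and large $q$, this range includes the scale $\beta\asymp1/q$ of the ferromagnetic transition. There the error per spin is $O(q^{-3/2})$ as $N\to\infty$.

### 5.2. The spin glass models

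Let $\mathbf H=0$, and let the bonds of a $q$-regular graph carry independent standard normal couplings. The lattice gives the Edwards–Anderson model, and the complete graph gives the Sherrington–Kirkpatrick model. Probabilities and means in this subsection refer to the couplings.

In both models, with probability tending to one,

$$|\tilde\lambda|^2\ge cqN\quad\text{and}\quad\sigma_n^2\ge cqn\qquad\text{for all }\mathbf S_0\text{ and all }2\le n\le N/2.\tag{25}$$

Indeed, for fixed $\mathbf S_0$ the vector $\lambda$ is Gaussian, and its covariance is $q$ times the identity plus the adjacency matrix. The eigenvalues of this covariance lie in $[0,2q]$ and have mean $q$, so at least $N/3$ of them are at least $q/2$. Centring removes at most one of these. Hence $|\tilde\lambda|^2\le\epsilon qN$ has probability at most $(C\epsilon)^{N/6-1}$. For small $\epsilon$, a union bound over the $2^N$ configurations gives the first inequality. The second follows from (2) and (3), since $\operatorname{Sp}B^2\ge cqN$ with probability tending to one.

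5.2.1. In the Edwards–Anderson model, $\|B\|$ and $\max|a_i|$ are at most $Cq\max|T_{ij}|$. With probability tending to one we can therefore take $\delta\le C\sqrt{q\ln N/n}$, for all $\mathbf S_0$ and $n$ at once. The distribution is asymptotically normal as soon as $n\gg\ln N$.

5.2.2. In the Sherrington–Kirkpatrick model, let $\mathbf S_0$ be either independent of $T$ or the ground state. In both cases the mean of $e^{s\tilde\lambda_i}$ is at most $e^{Ns^2/2}$.

In the first case $\tilde\lambda_i$ is Gaussian with variance at most $N$. In the second, gauge invariance shows that the couplings $T_{ij}s_i^{(0)}s_j^{(0)}$ have the Gaussian law conditioned on $(1,\dots,1)$ being a ground state. This event is a convex cone, invariant under permutations of the spins. So $\tilde\lambda_i$ has mean zero. The Brascamp–Lieb inequality [16] bounds its variance by $N$ under every linear exponential tilt, which gives the claim.

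Take $\Lambda=M\sqrt N$ with large $M$. Since $\|T\|\le3\sqrt N$ with probability tending to one, the first condition in (4) holds. By (2), the second holds for all $n$ if

$$\sum_i\tilde\lambda_i^2\big(e^{16\tilde\lambda_i^2/\Lambda^2}-1\big)\le2|\tilde\lambda|^2.$$

The left-hand side has mean at most $CN^2/M^2$. By Markov's inequality and (25), with probability at least $1-C/M^2-o(1)$ we have

$$\delta\le CM/\sqrt n\qquad\text{for all }2\le n\le N/2.$$

Thus the distribution tends to the normal one, in probability, however slowly $n$ grows with $N$.

## 6. Discussion and prospects

When $\delta\to0$, the energy distribution in the $n$-vicinity is described as follows.

**i)** For $x=o(\delta^{-1/3})$, the normal tail has vanishing relative error.

**ii)** For $x=o(\delta^{-1/2}|\ln\delta|^{-1/4})$, the same is true of the corrected tail $\bar\Phi(x)e^{\pm\gamma x^3/6}$. In this range the first three moments determine both tails.

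**iii)** Up to $x=c/\delta$, the logarithm of the tail is given by (5) and (6). For the Ising and Sherrington–Kirkpatrick models at fixed $n/N$, this range reaches deviations equal to a fixed fraction of the ground state energy.

The results have several limitations. The constants are not calculated, so the bounds give orders of magnitude and are not numerical guarantees at a given $N$. The condition $\delta\to0$ is shown to be necessary only in the setting of 5.1.1, and we do not claim that the remainder in (6) is optimal. For the hypercubic lattice, Theorem 2 applies only when $\beta\le c/q$. An error bound at the critical point of the lattice would require another argument.

## Appendix

### A. Proof of Lemma 2

*The variable $J$.* By (9), $\mathbb EJ\le4p^2\operatorname{Sp}B^2\le16$. Since $\nabla J=2(j_l-j_k-B_{kl}^2)$, (11) gives $V(J)\le C\delta^2J$. By (10), $\|J\|_r\le16+C\delta\sqrt{r\|J\|_r}$, and the bound follows.

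*The coefficients $a_i$.* Since $p_k\le p^k$, for $z_i\ge0$ we have

$$\mathbb E\prod(1+z_i\xi_i)\le\prod(1+pz_i).\tag{A1}$$

The same holds with $1-\xi_i$ and $1-p$. Let $A_s=\sum\xi_ia_i^2\mathbf 1(|a_i|>s)$. From (A1), (9) and $e^z-1\le ze^z$,

$$\ln\mathbb Ee^{A_s/2\delta^2}\le3\delta^{-2}e^{-s^2/2\delta^2}.$$

Hence $\|A_s\|_r\le C(e^{-s^2/2\delta^2}+\delta^2r)$. Also $\mathbb EA_s=p\sum a_i^2\mathbf 1(|a_i|>s)\le6e^{-s^2/\delta^2}$.

*Large fields $b_i$.* For a Bernoulli variable $\zeta$ with mean $p\le1/2$, the Kearns–Saul inequality [17] states that

$$\ln\mathbb Ee^{z(\zeta-p)}\le\frac{(1-2p)z^2}{4\ln[(1-p)/p]}\le\frac{z^2}{4\ln(1/p)}.$$

Let $B_i$ be the $i$-th row of $B$, so that $|B_i|\le\delta$. Split $b_i=\sum_kB_{ik}(\xi_k-p)$ according to the signs of the coefficients, and use the Cauchy–Schwarz inequality and (A1). This gives $\ln\mathbb Ee^{zb_i}\le z^2|B_i|^2/(2\ln(1/p))$. Therefore $\mathbb P(|b_i|>s)\le2p^{s^2/2|B_i|^2}$.

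Put $f_s^2=\sum_i(|b_i|-s)_+^2$. Integrating the tail, we obtain for $s\ge3\delta$

$$\mathbb Ef_s^2\le Cp^{s^2/2\delta^2}\operatorname{Sp}B^2\le Ce^{-cs^2/\delta^2}.$$

The last step uses $p^2\operatorname{Sp}B^2\le4$. It is this step that makes the estimate uniform in $p$.

The function $f_s$ is the distance from $B\xi$ to the cube $[-s,s]^N$. It is thus convex and $\delta$-Lipschitz in $\xi$. If $z$ is its subgradient, then $(\nabla f_s)_-\le|z_k|+|z_l|$, so $\langle(\nabla f_s)_-^2\rangle\le3\delta^2$. The first inequality in (10) gives

$$\|f_s^2\|_r\le C(e^{-cs^2/\delta^2}+\delta^2r).$$

Since $Q_s\le C(A_{s/2}+\mathbb EA_{s/2}+f_{s/4}^2)$, the lemma is proved for $s\ge12\delta$.

*Small fields.* For $s<12\delta$ it suffices to bound $Q$. Put $G_0=\sum\omega_i\delta^2\tanh^2(b_i/\delta)$. The zero row sums give $\mathbb Eb_i^2=(p_1-p_2)|B_i|^2$ and $\mathbb E\xi_ib_i^2=(p_2-p_3)|B_i|^2$. Hence $\mathbb EG_0\le8$. Lemma 1 gives $V(G_0)\le C\delta^2(G_0+J)$. As for $J$, it follows that $\|G_0\|_r\le C(1+\delta^2r)$. Finally, $Q\le C(A_0+\mathbb EA_0+G_0+f_{3\delta}^2)$. ∎

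### B. Proof of Lemma 5

*The mean.* Apply Lemma 1 to $G-G_\tau$, with $M_i=C\,\mathbf 1(y_i>\tau/2)$. This gives

$$V(G-G_\tau)\le C\sum\omega_iy_i^4\mathbf 1(y_i>\tau/2)\le C\Big(\tau^2Q_{\tau/2}+\int_{\tau/2}^\infty sQ_s\,ds\Big).$$

By Lemma 2, the mean of the right-hand side is at most $C\delta^2e^{-c\tau^2/\delta^2}\le C\delta^4X^2$. By (10) with $r=2$, the variance of $G-G_\tau$ obeys the same bound. Also $\|\Gamma-G\|_2\le C\delta^2$ by Lemma 3. Now (14) gives $\tau\kappa=\mathbb EWG_\tau=\gamma/2+O(\delta^2X)$.

Since $\frac12\mathbb E\langle D\nabla U\rangle=\kappa$, it remains to prove that $\langle D\nabla G_\tau\rangle$ equals a constant plus $O_r(\tau^2\sqrt r)$.

*Reduction to scalar products.* Write $G_\tau=\sum w_i\psi_i(b_i)$, with $w=w^+$. Put

$$g=(1-2p)\psi+B(w\psi'),\qquad h=B^{(2)}w.$$

By (11) and (16), each of the vectors $Y=\psi,\ B(w\psi'),\ h$ satisfies $|Y|_\omega^2\le C\tau^2(Q+J)$.

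If $y_i\le\tau/2$, then $\psi_i$ is a quadratic polynomial with leading coefficient $\theta$ on $[b_i-2\delta,b_i+2\delta]$. For the other $i$, the second-order Taylor remainder is $O(d_i^2)$. Also $\sum w_id_i^2=h_k+h_l-2(B\operatorname{diag}(w)B)_{kl}$. Thus (12) becomes

$$\nabla G_\tau=g_l-g_k+\theta(h_l+h_k)+e_{kl},$$

$$|e_{kl}|\le C\Big[\tau|B_{kl}|+|(B\operatorname{diag}(w)B)_{kl}|+\sum_{i:\,y_i>\tau/2}\omega_i(B_{ik}^2+B_{il}^2)\Big].$$

By (11), $\langle e^2\rangle\le C(\tau^2\delta^2+\delta^4+\delta^4Q_{\tau/2}/\tau^2)=O_r(\tau^4r)$.

The part $-\theta B_{kl}$ of $D$ contributes at most $C\delta V(G_\tau)^{1/2}=O_r(\tau^2)$. To the rest we apply (15). Then we replace $v_i$ by $\hat v_i=v_i\chi(y_i/\tau)$, at the cost $C\sqrt{Q_\tau}\,(|g|_\omega+|h|_\omega)$. The result is

$$\langle D\nabla G_\tau\rangle=(w^+\hat v)\cdot g+\theta\,(w^-\hat v)\cdot h+O_r(\tau^2\sqrt r).$$

By (10), it suffices to show that

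$$V(\zeta\cdot Y)\le C\tau^4(Q+J)\tag{A2}$$

for $\zeta=w^\pm\hat v$ and each of the three vectors $Y$.

*The factor $\zeta$.* The function $\hat v_i$ and its first two derivatives in $b_i$ are bounded by $C\min(y_i,\tau)$, $C$ and $C/\tau$, respectively. In particular,

$$|\nabla\zeta|^2\le C\Big[\sum\omega_id_i^2+\hat v_k(\xi')^2+\hat v_l(\xi')^2\Big].$$

With (11) and Lemma 1, this gives for any constant vector $z$

$$|\zeta|^2+\langle|\nabla\zeta|^2\rangle\le C(Q+J),\qquad|\nabla\zeta|\le C\tau,\qquad V(z\cdot\zeta)\le C\tau^2|z|_\omega^2.\tag{A3}$$

The function $\psi_i'$ obeys the same bounds as $\hat v_i$, so (A3) also holds for $w\psi'$.

*The factor $Y$.* Each of the three vectors satisfies

$$|\nabla Y|\le C\tau^2,\qquad V(z\cdot Y)\le C\tau^4|z|^2.\tag{A4}$$

For $Y=B(w\psi')$ this follows from (A3) and $\|B\|\le\delta$. The vector $h$ is affine in $\xi$, with a matrix of norm at most $\delta^2$. For $Y=\psi$ we have $|\nabla\psi|\le C\tau|d|\le C\tau\delta$ and

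$$\nabla(z\cdot\psi)=[B(z\psi')]_l-[B(z\psi')]_k+O\Big(\sum_i|z_i|(B_{ik}^2+B_{il}^2)\Big),$$

so that $V(z\cdot\psi)\le C(\delta^2\tau^2+\delta^4)|z|^2$.

Finally,

$$\nabla(\zeta\cdot Y)=\nabla\zeta\cdot Y+\zeta\cdot\nabla Y+\nabla\zeta\cdot\nabla Y.$$

At a given $\xi$, apply (A3) with $z=Y(\xi)$ to the first term, and (A4) with $z=\zeta(\xi)$ to the second. The third term is at most $C\tau^2|\nabla\zeta|$ in modulus. This proves (A2). ∎

### C. The third moment for the Ising model

Let $S=\sum B_{ij}^3$ and $R=\operatorname{Sp}B^3$. We group the terms of $(\xi\cdot B\xi)^3$ by the graph formed by their three bonds. Sums over distinct vertices are found by removing an end vertex with the aid of the zero row sums.

| Graph | Vertices | Multiplicity | Sum |
|---|---|---|---|
| Triple bond | 2 | 4 | $S$ |
| Double bond and adjacent bond | 3 | 24 | $-S$ |
| Triangle | 3 | 8 | $R$ |
| Star | 4 | 8 | $2S$ |
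| Path | 4 | 24 | $S-R$ |
| Double bond and separate bond | 4 | 6 | $2S$ |
| Two-bond path and separate bond | 5 | 12 | $2R-4S$ |
| Three separate bonds | 6 | 1 | $16S-8R$ |

Therefore

$$\mathbb E(\xi\cdot B\xi)^3=4S(p_2-6p_3+13p_4-12p_5+4p_6)+8R(p_3-3p_4+3p_5-p_6).$$

For a large lattice, $B_{ij}=-4[T_{ij}-q/(N-1)]$ and $\operatorname{Sp}T^3=0$. Hence $S=-64qN+O(1)$, $R=O(1)$ and $\operatorname{Sp}B^2=16qN+O(1)$. Using $p_k=p^k[1+O(1/n)]$, we obtain

$$\sigma_n^2=32qNp^2(1-p)^2[1+O(1/n)],\qquad\gamma\sigma_n^3=-256qNp^2(1-p)^2[m^2+O(1/n)].$$

Their ratio is $\gamma\sigma_n=-8m^2+O(1/n)$.

## References

1. B. Kryzhanovsky, L. Litinskii. Generalized approach to description of energy distribution of spin system. arXiv preprint, May 2015.
2. B. Kryzhanovsky, L. Litinskii. Applicability of n-vicinity method for calculation of free energy of Ising model. arXiv:1701.07332.
3. A. D. Barbour, G. K. Eagleson. Random association of symmetric arrays. Stochastic Anal. Appl. 4 (1986).
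4. L. Zhao, Z. Bai, C.-C. Chao, W.-Q. Liang. Error bound in a central limit theorem of double-indexed permutation statistics. Ann. Statist. 25 (1997).
5. M. Zou, J. Xu, P. Ding, F. Han. Decoupling and randomization for double-indexed permutation statistics. arXiv:2601.20018.
6. S.-H. Liu, Q.-M. Shao, J.-Y. Xu. Cramér-type moderate deviation for double index permutation statistics. arXiv:2603.25459.
7. X. Fang, Y. Koike. From $p$-Wasserstein bounds to moderate deviations. arXiv:2205.13307.
8. L. Saulis, V. Statulevičius. Limit Theorems for Large Deviations. Kluwer, 1991.
9. X. Fang, L. Luo, Q.-M. Shao. Skewness correction in tail probability approximations for sums of local statistics. arXiv:1904.02623.
10. H.-L. Liu, S.-H. Liu, D. Lu. Refined Cramér-type moderate deviations by Stein's method under dependence. arXiv:2610.29078.
11. S. Chatterjee. Stein's method for concentration inequalities. Probab. Theory Related Fields 138 (2007).
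12. Q.-M. Shao, Z.-S. Zhang. Berry–Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. Ann. Probab. 47 (2019).
13. Z.-S. Zhang. Cramér-type moderate deviation of normal approximation for unbounded exchangeable pairs. arXiv:1901.09526.
14. R. Adamczak, B. Polaczyk, M. Strzelecki. Modified log-Sobolev inequalities, Beckner inequalities and moment estimates. J. Funct. Anal. 282 (2022); arXiv:2007.10209.
15. L. H. Y. Chen, L. Goldstein, Q.-M. Shao. Normal Approximation by Stein's Method. Springer, 2011.
16. H. J. Brascamp, E. H. Lieb. On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. J. Funct. Anal. 22 (1976).
17. M. Kearns, L. Saul. Large deviation methods for approximate probabilistic inference. Proc. UAI, 1998. For a full proof see D. Berend, A. Kontorovich, On the concentration of the missing mass, Electron. Commun. Probab. 18 (2013).
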